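\documentclass[12pt,onecolumn,draftclsnofoot,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{The Spatial Outage Capacity at High Reliability:\\ An Elementary Proof and a Corrected Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalamkar and Haenggi found that, in a Poisson bipolar network with ALOHA, the spatial outage capacity (SOC) scales as $(\epsilon/\theta)^{2/\alpha}$ and is achieved at transmit probability $1$ as the target outage probability $\epsilon$ tends to zero. Here $\theta$ is the SIR threshold and $\alpha$ is the path loss exponent. We prove both statements by comparing the ALOHA network, interferer by interferer, with a sparser network whose nodes always transmit. The proof needs no moment formula, special function, or Tauberian theorem. It shows that transmit probability $1$ is exactly and uniquely optimal for all $\epsilon$ below an explicit threshold, and it determines the SOC within a factor $(1-\epsilon)^{2/\alpha}$. It also shows that the published leading constant for deterministic link distances is too large, and it supplies the correct one. The published formula for Rayleigh distributed link distances follows as stated.
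\end{abstract}

\begin{IEEEkeywords}
ALOHA, meta distribution, Poisson point process, spatial outage capacity, stochastic geometry.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
Lowering the transmit probability in a random access network reduces the interference, so one might expect it to help when links must be very reliable. The main finding of Kalamkar and Haenggi~\cite{soc} is that it does not: to fit the largest number of highly reliable links into a given area, every node should transmit all the time. Their derivation passes through the asymptotics of high moments of the link success probability. We show that the reason is already visible in a single realization of the network.

\subsection{Definition and the High-reliability Results}
Let $\lambda$ be the density of potential transmitters and $p$ the transmit probability. Let $\Ps$ be the probability, given the node locations, that the signal-to-interference ratio (SIR) of the typical link exceeds $\theta$. A link is \emph{reliable} if $\Ps>1-\epsilon$. The density of reliable active links and the SOC are~\cite{soc}
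\begin{equation*}
\lambda_\epsilon\triangleq\lambda p\,\PP(\Ps>1-\epsilon),\qquad
S(\theta,\epsilon)\triangleq\sup_{\lambda>0,\;0<p\le1}\lambda_\epsilon .
\end{equation*}
Put $\delta\triangleq2/\alpha\in(0,1)$ and $\kappa\triangleq\delta/(1-\delta)$. For unit link distance and $\epsilon\to0$, \cite[Thm.~4 and Cor.~1]{soc} state that
\begin{align}
\lambda_\epsilon&\sim\lambda p\exp\left(-\frac1\kappa\Big(\frac{\theta p}{\epsilon}\Big)^{\kappa}\big(\delta\lambda\pi\Gamma(1-\delta)\big)^{\kappa/\delta}\right),\label{eq:old1}\\
S(\theta,\epsilon)&\sim\frac{e^{-(1-\delta)}}{\pi\delta^\delta\Gamma(1-\delta)}\Big(\frac\epsilon\theta\Big)^\delta,\label{eq:old2}
\end{align}
and that $p=1$ achieves the SOC. For Rayleigh distributed link distances with mean $1/2$, \cite[Thm.~7]{soc} states that $p=1$ achieves the SOC and that
\begin{equation}
S(\theta,\epsilon)\sim\frac{1}{\Gamma(1+\delta)\Gamma(1-\delta)}\Big(\frac\epsilon\theta\Big)^\delta.\label{eq:old3}
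\end{equation}
Two of these formulas cannot be proved as printed. The constant in \eqref{eq:old2} is incorrect, and \eqref{eq:old1} has to be read on the logarithmic scale. We prove that both changes are necessary, and we prove all the statements with these two changes.

\subsection{Contributions}
\begin{itemize}
\item We give an elementary proof that $S(\theta,\epsilon)\sim(K/\pi)(\epsilon/\theta)^\delta$, with $K$ defined in \eqref{eq:K}, and that $p=1$ is the only optimal transmit probability once $\epsilon^{1-\delta}\le K/6$ (Thm.~\ref{thm:soc}).
\item We show that $K/\pi$ is strictly smaller than the constant in \eqref{eq:old2} for every $\alpha>2$ (Cor.~\ref{cor:const}). For $\alpha=4$, it is about $0.0863$ instead of $0.154$.
\item We prove \eqref{eq:old1} on the logarithmic scale (Thm.~\ref{thm:tail}) and show that the ratio of its two sides need not tend to $1$ (Example~\ref{ex:four}).
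\item We extend the proof to arbitrary link distance distributions (Thm.~\ref{thm:rand}), which gives \eqref{eq:old3} as a special case (Cor.~\ref{cor:ray}).
\end{itemize}

\subsection{Related Work}
The distribution of $\Ps$, known as the SIR meta distribution, is analyzed for ALOHA in~\cite{meta}. The case $p=1$ of \eqref{eq:old1} is attributed in~\cite{soc} to Ganti and Andrews~\cite{ganti}.

Two later works are closest to ours. For always-active transmitters, Kalamkar and Haenggi~\cite[Thm.~3]{rate} relate the meta distribution at high reliability to the interference without fading and obtain the complementary error function for $\alpha=4$. Hadavi and Haenggi~\cite[Thm.~1]{slice} make this relation quantitative by the bounds $e^{-\sum x_i}\le\Ps\le1/(1+\sum x_i)$, where the $x_i$ are the normalized mean interference powers. The case $p=1$ of our Lemma~\ref{lem:main}(i)--(ii) is contained in their theorem, and the value of $K$ is a direct consequence of it. We claim no novelty for that step, although we include its short proof. These bounds do not compare different values of $p$, as the SOC requires. Our addition is that comparison, together with a counting bound for very small $p$.

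The ordered representation of a Poisson point process (PPP) and its Laplace functional are standard~\cite{book}. The change of measure in the appendix is Cram\'er's classical argument~\cite{dz}.

\subsection{Comparison with the Original Proof}
The proof in~\cite{soc} starts from a hypergeometric formula for the moments of $\Ps$, finds their growth by a Taylor expansion, applies de Bruijn's Tauberian theorem to get \eqref{eq:old1}, and maximizes the right side of \eqref{eq:old1}. A second Tauberian argument gives \eqref{eq:old3}.

The maximization is the source of the incorrect constant. De Bruijn's theorem describes $\ln\PP(\Ps>1-\epsilon)$ when the exponent in \eqref{eq:old1} tends to infinity. The maximizing density, however, is of order $\epsilon^\delta$, and there the exponent has the fixed magnitude $1-\delta$.

Our proof of the SOC theorem bypasses \eqref{eq:old1}. Its tools are the inequalities $1+\sum y_i\le\prod(1+y_i)\le e^{\sum y_i}$ for $y_i\ge0$, the convexity of $p^{1/\delta}$, and Markov's inequality. All bounds hold at finite $\epsilon$, so no limit is exchanged with a supremum.

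\subsection{Organization of the Paper}
Sec.~\ref{sec:det} treats deterministic link distances, and the main proof consists of Lemma~\ref{lem:main} and Thm.~\ref{thm:soc}. Sec.~\ref{sec:rand} treats random link distances, and Sec.~\ref{sec:concl} concludes.

\section{Poisson Bipolar Networks with Deterministic Link Distance}
\label{sec:det}

\subsection{Network Model}
We use the model of~\cite{soc}. Seen from the typical receiver at the origin, the potential interferers form a planar PPP of density $\lambda$, and the desired transmitter is at distance $R$. Interferers are active independently with probability $p$. All nodes use unit power, the path loss is $r^{-\alpha}$, the fading gains are i.i.d.\ exponential with mean $1$, and there is no noise. In this section, $R=1$.

Let $r_1<r_2<\cdots$ be the distances to the potential interferers. The numbers $T_i\triangleq\lambda\pi r_i^2$ form a unit-rate PPP on $(0,\infty)$. With the \emph{load} $a\triangleq\lambda\pi\theta^\delta R^2$, the normalized mean interference powers are
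\begin{equation*}
x_i\triangleq\theta R^\alpha r_i^{-\alpha}=(a/T_i)^{1/\delta}.
\end{equation*}
We use the same sequence $(T_i)$ for all $a$ and $p$. Averaging over the fading and ALOHA gives $\Ps=\prod_i\big(1-p+p/(1+x_i)\big)$, that is,
\begin{equation}
\frac1{\Ps}=\prod_i(1+y_i),\qquad y_i\triangleq\frac{px_i}{1+(1-p)x_i}.\label{eq:prod}
\end{equation}
For a given $\epsilon$, we write $\eta(a,p)\triangleq\PP(\Ps>1-\epsilon)$.

Let $W\triangleq\sum_iT_i^{-1/\delta}$, so that $\sum_ix_i=a^{1/\delta}W$. Define
\begin{equation}
F(t)\triangleq\PP(t^{1/\delta}W<1),\qquad K\triangleq\sup_{t>0}\,tF(t).\label{eq:K}
\end{equation}
Thus $F(t)$ is the probability that the normalized interference without fading is below $1$ at load $t$, and $K$ depends only on $\alpha$. Since $T_i/i\to1$, the sum $W$ is finite almost surely, and so $K>0$. Since $W\ge T_1^{-1/\delta}$,
\begin{equation}
F(t)\le\PP(T_1>t)=e^{-t},\qquad K\le1/e.\label{eq:near}
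\end{equation}

\subsection{Bounds on the Fraction of Reliable Links}

\begin{lemma}[\textbf{Comparison bounds}]\label{lem:main}
Let $a>0$, $0<p\le1$, and $0<\epsilon<1$.
\begin{enumerate}
\item[(i)] $\eta(a,p)\ge F\big(ap^\delta/\epsilon^\delta\big)$.
\item[(ii)] If $p>\epsilon$ and $\tau\triangleq(p-\epsilon)/(1-\epsilon)$, then $\eta(a,p)\le\eta(a\tau^\delta,1)\le F\big(a(p-\epsilon)^\delta/\epsilon^\delta\big)$.
\item[(iii)] If $\epsilon\le1/2$ and $m\triangleq\lceil4\epsilon/p\rceil$, then $\eta(a,p)\le\PP(T_m>a)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $\epsilon'\triangleq\epsilon/(1-\epsilon)$. By \eqref{eq:prod}, the link is reliable exactly when $\prod(1+y_i)<1+\epsilon'$, and in that case $\sum y_i<\epsilon'$.

(i) Since $y_i\le px_i$, we have $\Ps\ge e^{-p\sum x_i}\ge1-pa^{1/\delta}W$. So the link is reliable if $pa^{1/\delta}W<\epsilon$.

(ii) On a reliable link, each $y_i$ is below $\epsilon'$. Rearranging the definition of $y_i$ gives
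\begin{equation*}
y_i=\big(p-(1-p)y_i\big)x_i\ge\big(p-(1-p)\epsilon'\big)x_i=\tau x_i .
\end{equation*}
Hence $\prod(1+\tau x_i)<1+\epsilon'$, which is the reliability condition at load $a\tau^\delta$ and transmit probability $1$. This condition in turn implies $\tau\sum x_i<\epsilon'$, that is, $(p-\epsilon)a^{1/\delta}W<\epsilon$.

(iii) If $T_m\le a$, then $x_i\ge1$ and so $y_i\ge p/2$ for all $i\le m$. Thus $\sum y_i\ge mp/2\ge2\epsilon\ge\epsilon'$, and the link is not reliable.
\end{IEEEproof}

Parts (i) and (ii) explain why backing off does not pay. It multiplies the density of active links by $p$, but for the purpose of reliability it multiplies the load only by about $p^\delta$.

\subsection{High-reliability Regime}

\begin{theorem}[\textbf{SOC and optimal transmit probability}]\label{thm:soc}
If $\epsilon^{1-\delta}\le K/6$, then the SOC is achieved at $p=1$ and at no other $p$, and
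\begin{equation}
\frac K\pi\Big(\frac\epsilon\theta\Big)^\delta\le S(\theta,\epsilon)\le\frac{K}{\pi(1-\epsilon)^\delta}\Big(\frac\epsilon\theta\Big)^\delta.\label{eq:soc}
\end{equation}
In particular, $S(\theta,\epsilon)\sim(K/\pi)(\epsilon/\theta)^\delta$ as $\epsilon\to0$.
\end{theorem}
\begin{IEEEproof}
Let $\sigma(p)\triangleq\sup_aap\,\eta(a,p)$, so that $\pi\theta^\delta S(\theta,\epsilon)=\sup_p\sigma(p)$. The hypothesis and $K\le1$ imply $2\epsilon<\epsilon^\delta<1$. We consider three cases.

\textit{1) $p=1$:} Multiplying Lemma~\ref{lem:main}(i)--(ii) by $a$ and taking suprema gives
\begin{equation*}
K\epsilon^\delta\le\sigma(1)\le K\epsilon^\delta/(1-\epsilon)^\delta.
\end{equation*}

\textit{2) $2\epsilon<p<1$:} The function $p\mapsto(p-\epsilon)/(1-\epsilon)-p^{1/\delta}$ is concave. It vanishes at $p=1$, and it is positive at $p=2\epsilon$ because $(2\epsilon)^{1/\delta}<\epsilon$. Hence $\tau^\delta>p$, and Lemma~\ref{lem:main}(ii) gives
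\begin{equation*}
\sigma(p)\le p\tau^{-\delta}\sigma(1)<\sigma(1).
\end{equation*}

\textit{3) $p\le2\epsilon$:} By Markov's inequality, $a\,\PP(T_m>a)\le\EE T_m=m$. So Lemma~\ref{lem:main}(iii) gives
\begin{equation*}
\sigma(p)\le pm<p+4\epsilon\le6\epsilon\le K\epsilon^\delta\le\sigma(1).
\end{equation*}

Thus $p=1$ is the unique maximizer of $\sigma$, and \eqref{eq:soc} follows from the first case.
\end{IEEEproof}

The suprema defining $\sigma(1)$ and $K$ are attained. Indeed, given $(T_i)_{i\ge2}$, the point $T_1$ is uniform on $(0,T_2)$, and $\Ps$ and $W$ are strictly monotone in $T_1$. So neither has an atom. Since $\Ps$ is almost surely continuous in $a$, the functions $a\eta(a,1)$ and $tF(t)$ are continuous. By Lemma~\ref{lem:main}(ii) and \eqref{eq:near}, they vanish at $0$ and at $\infty$.

To compare Thm.~\ref{thm:soc} with the published formulas, we use the Laplace functional of the PPP. For $u>0$, it gives
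\begin{equation}
\EE e^{-uW}=\exp\left(-\int_0^\infty\big(1-e^{-uv^{-1/\delta}}\big)\mathrm dv\right)=e^{-\Gamma(1-\delta)u^\delta}.\label{eq:lap}
\end{equation}

\begin{corollary}[\textbf{The constant in \eqref{eq:old2} is too large}]\label{cor:const}
For every $\delta\in(0,1)$,
\begin{equation*}
K<\frac{e^{-(1-\delta)}}{\delta^\delta\Gamma(1-\delta)}.
\end{equation*}
\end{corollary}
\begin{IEEEproof}
Let $t$ attain $K$. We have $\boldsymbol1(y<1)<e^{\delta(1-y)}$ for all real $y$. Setting $y=t^{1/\delta}W$ and using \eqref{eq:lap} gives $K<e^\delta\,te^{-\delta^\delta\Gamma(1-\delta)t}$. Finally, $te^{-\beta t}\le1/(e\beta)$ for $\beta>0$.
\end{IEEEproof}

We next turn to \eqref{eq:old1}, where $\lambda$ and $p$ stay fixed.

\begin{lemma}[\textbf{Tail of $\boldsymbol F$}]\label{lem:tail}
Let $s(t)\triangleq\big(\delta\Gamma(1-\delta)t\big)^{\kappa/\delta}$. Then $\ln F(t)\sim-s(t)/\kappa$ as $t\to\infty$.
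\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{theorem}[\textbf{Density of reliable links}]\label{thm:tail}
For fixed $\lambda$, $p$, and $\theta$,
\begin{equation*}
\ln\frac{\lambda_\epsilon}{\lambda p}\sim-\frac1\kappa\Big(\frac{\theta p}{\epsilon}\Big)^{\kappa}\big(\delta\lambda\pi\Gamma(1-\delta)\big)^{\kappa/\delta},\qquad\epsilon\to0.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
For $\epsilon<p$, Lemma~\ref{lem:main}(i)--(ii) place $\lambda_\epsilon/(\lambda p)=\eta(a,p)$ between two values of $F$. Both arguments are asymptotic to $\lambda\pi(\theta p/\epsilon)^\delta$, which tends to infinity. Now apply Lemma~\ref{lem:tail}.
\end{IEEEproof}

\begin{example}[\textbf{Path loss exponent $\boldsymbol4$}]\label{ex:four}
For $\alpha=4$, the constant in \eqref{eq:old2} exceeds $0.154$, while \eqref{eq:near} alone shows that $K/\pi<0.118$. More precisely, \eqref{eq:lap} is the transform of a L\'evy distribution, so $F(t)=\erfc(\sqrt\pi\,t/2)$. Numerically, $tF(t)$ has its maximum $K\approx0.2712$ at $t\approx0.600$. Thus $p=1$ is optimal for all $\epsilon\le0.002$, and
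\begin{equation*}
S(\theta,\epsilon)\sim(K/\pi)\sqrt{\epsilon/\theta},\qquad K/\pi\approx0.0863.
\end{equation*}

This case also shows that Thm.~\ref{thm:tail} cannot be strengthened to a ratio limit in \eqref{eq:old1}. The right side of \eqref{eq:old1} is $\lambda pe^{-z}$ with $z=\pi a^2p/(4\epsilon)$. With $z_0=\pi a^2/4$, Lemma~\ref{lem:main}(ii) and the bound $\erfc(x)\le e^{-x^2}/(x\sqrt\pi)$ give
\begin{equation*}
\frac{\lambda_\epsilon}{\lambda pe^{-z}}\le e^z\erfc\big(\sqrt{z-z_0}\big)\le\frac{e^{z_0}}{\sqrt{\pi(z-z_0)}}\to0,\qquad\epsilon\to0.
\end{equation*}
\end{example}

\noindent\textbf{Remarks}:
\begin{itemize}
\item If $t^*$ attains $K$, then $p=1$ and $\lambda=(t^*/\pi)(\epsilon/\theta)^\delta$ achieve the lower bound in \eqref{eq:soc}, by Lemma~\ref{lem:main}(i). The fraction of reliable links at this operating point tends to $F(t^*)$, which is about $0.452$ for $\alpha=4$.
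\item For fixed $p$, Lemma~\ref{lem:main}(i)--(ii) give $\sup_\lambda\lambda_\epsilon\sim p^{1-\delta}S(\theta,\epsilon)$ as $\epsilon\to0$. This quantifies the cost of backing off.
\item The threshold on $\epsilon$ in Thm.~\ref{thm:soc} is only a sufficient condition. We have not optimized it.
\end{itemize}

\section{Poisson Bipolar Networks with Random Link Distances}
\label{sec:rand}

\subsection{Network Model}
Now let $R>0$ be random, independent of the interferers, and constant over time. As in~\cite{soc}, $\Ps$ is conditioned on $R$ as well as on the interferer locations. With $V\triangleq\pi R^2$ and $b\triangleq\lambda\theta^\delta$, the load is $a=bV$. Define
\begin{equation*}
F_R(t)\triangleq\EE F(tV)=\PP(tV<W^{-\delta}),\qquad K_R\triangleq\sup_{t>0}\,tF_R(t),\qquad c\triangleq\sup_{v>0}\frac{\PP(V\le v)}{v}.
\end{equation*}
For any positive random variable $X$ independent of $V$, conditioning on $X$ gives
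\begin{equation}
t\,\PP(tV<X)\le c\,\EE X,\qquad t>0.\label{eq:markov}
\end{equation}
Since $0<W^{-\delta}\le T_1$, it follows that $0<K_R\le c$.

\subsection{High-reliability Regime}

\begin{theorem}[\textbf{SOC for arbitrary link distance distributions}]\label{thm:rand}
If $c<\infty$ and $\epsilon^{1-\delta}\le K_R/(6c)$, then $p=1$ is the unique maximizer of $\sup_\lambda\lambda_\epsilon$, and
\begin{equation*}
K_R\Big(\frac\epsilon\theta\Big)^\delta\le S(\theta,\epsilon)\le\frac{K_R}{(1-\epsilon)^\delta}\Big(\frac\epsilon\theta\Big)^\delta.
\end{equation*}
If $c=\infty$, then $S(\theta,\epsilon)=\infty$ for every $\epsilon$.
\end{theorem}
\begin{IEEEproof}
Let $\sigma(p)\triangleq\sup_bbp\,\EE\eta(bV,p)$, so that $\theta^\delta S(\theta,\epsilon)=\sup_p\sigma(p)$. Apply Lemma~\ref{lem:main} with $a=bV$ and average over $V$.

If $c<\infty$, the hypothesis and $K_R\le c$ imply $2\epsilon<\epsilon^\delta<1$. The first two cases in the proof of Thm.~\ref{thm:soc} then hold with $K_R$ in place of $K$. In the third case, \eqref{eq:markov} with $X=T_m$ gives
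\begin{equation*}
\sigma(p)\le cpm<6c\epsilon\le K_R\epsilon^\delta\le\sigma(1).
\end{equation*}

If $c=\infty$, choose $w>0$ with $\PP(W^{-\delta}>w)\ge1/2$. Taking $t=w/v$ shows that $K_R\ge w\,\PP(V\le v)/(2v)$ for all $v>0$. So $K_R=\infty$, and $\sigma(1)\ge K_R\epsilon^\delta=\infty$.
\end{IEEEproof}

\begin{corollary}[\textbf{Rayleigh distributed link distances}]\label{cor:ray}
If $R$ is Rayleigh distributed with mean $1/(2\sqrt\mu)$, then Thm.~\ref{thm:rand} holds with
\begin{equation*}
c=\mu,\qquad K_R=\frac{\mu}{\Gamma(1+\delta)\Gamma(1-\delta)}.
\end{equation*}
For $\mu=1$, this proves \eqref{eq:old3}. Moreover, for fixed $\lambda$ and $p$, we have $\lambda_\epsilon\sim K_R\,p^{1-\delta}(\epsilon/\theta)^\delta$ as $\epsilon\to0$.
\end{corollary}
\begin{IEEEproof}
Here $V$ is exponential with rate $\mu$, so $c=\mu$. By monotone convergence,
\begin{equation*}
tF_R(t)=\EE\Big[t\big(1-e^{-\mu W^{-\delta}/t}\big)\Big]\uparrow\mu\,\EE W^{-\delta},\qquad t\to\infty.
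\end{equation*}
Hence $K_R=\mu\,\EE W^{-\delta}$, and \eqref{eq:lap} gives
\begin{equation*}
\EE W^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty u^{\delta-1}e^{-\Gamma(1-\delta)u^\delta}\mathrm du=\frac1{\Gamma(1+\delta)\Gamma(1-\delta)}.
\end{equation*}
For the last claim, Lemma~\ref{lem:main}(i)--(ii) place $\lambda_\epsilon/(\lambda p)$ between two values of $F_R$ whose arguments are asymptotic to $\lambda(\theta p/\epsilon)^\delta$, and $F_R(t)\sim K_R/t$.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}
A link that is reliable under ALOHA remains reliable in an always-active network whose density is scaled by $((p-\epsilon)/(1-\epsilon))^\delta$. For small $\epsilon$, this factor exceeds $p$ whenever $2\epsilon<p<1$, and smaller values of $p$ support only $O(\epsilon)$ reliable links per unit area. These two facts yield the optimality of $p=1$ and reduce the SOC to a one-dimensional maximization involving the interference without fading. They confirm the scaling law, the optimal transmit probability, and the Rayleigh distance formula of~\cite{soc}, and they correct the constant for deterministic link distances. We have not determined the full range of $\epsilon$ for which $p=1$ is optimal.

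\appendix[Proof of Lemma~\ref{lem:tail}]
Let $Y\triangleq t^{1/\delta}W$ and $s=s(t)$. By \eqref{eq:lap}, $\ln\EE e^{-uY}=-(s/\delta)(u/s)^\delta$. Define a probability measure by $\mathrm d\mathbb Q=e^{s/\delta-sY}\mathrm d\PP$. Differentiating $\ln\EE e^{-uY}$ twice at $u=s$ shows that $Y$ has mean $1$ and variance $(1-\delta)/s$ under $\mathbb Q$. Since $1/\delta-1=1/\kappa$, we have
\begin{equation*}
\mathrm d\PP=e^{-s/\kappa+s(Y-1)}\,\mathrm d\mathbb Q .
\end{equation*}
Integrating over $\{Y<1\}$ gives $F(t)\le e^{-s/\kappa}$.

For the lower bound, fix $h>0$ and put $t'=t(1+h)^{-\delta}$. Integrating over $\{|Y-1|<h\}$ and using Chebyshev's inequality gives
\begin{equation*}
F(t')=\PP(Y<1+h)\ge e^{-s/\kappa-hs}\Big(1-\frac{1-\delta}{h^2s}\Big).
\end{equation*}
Since $s=(1+h)^\kappa s(t')$, we obtain
\begin{equation*}
\liminf_{t'\to\infty}\frac{\ln F(t')}{s(t')}\ge-(1+h)^\kappa\Big(\frac1\kappa+h\Big).
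\end{equation*}
Letting $h\to0$ completes the proof.

\end{document}
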